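\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\Ropt}{R_{opt}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A planar curvature flow with a nonlocal term]{A short proof of long term existence for a planar curvature flow with a nonlocal term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caffarelli and Yu proved that a planar curve moving by its curvature minus the squared normal derivative of its capacity potential stays smooth and tends to a circle, provided it initially moves inward at every point. We obtain all the a priori estimates needed for this theorem from one elementary inequality between the velocities of two convex curves.
\end{abstract}

\maketitle

\tableofcontents

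\section{Introduction}
Let $\Omega\subset\mathbb{R}^2$ be a bounded domain containing the closed unit disc $\overline{B_1}$. Its capacity potential is the continuous function $u$ that equals $1$ on $\overline{B_1}$, vanishes outside $\Omega$, and is harmonic in $\Omega\setminus\overline{B_1}$. This paper concerns domains $\Omega_t$ whose boundary has inward normal velocity
$$V=H-u_\nu^2,$$
where $H$ is the curvature, $\nu$ is the outer normal, and $u$ is the potential of $\Omega_t$. The disc of radius $\Ropt$ is at rest, where $\Ropt>1$ solves $R(\log R)^2=1$.

Cardaliaguet and Ley \cite{CL} developed viscosity solutions for a class of flows that includes this one. Yu \cite{Yu} proved short time well-posedness for smooth initial domains, together with a comparison principle. Caffarelli and Yu \cite{CY} then showed that no singularity forms if
\begin{equation}\label{cond}
H>u_\nu^2\quad\text{on }\partial\Omega_0.
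\end{equation}
This condition plays the role that convexity plays in the work of Gage and Hamilton \cite{GH} on curve shortening. We give a simpler proof of the theorem of Caffarelli and Yu, in the following form:

\begin{thm}\label{main}
Let $0<\alpha<1$, and let $\Omega_0\supset\overline{B_1}$ be a bounded $C^{2,\alpha}$ domain satisfying \eqref{cond}. Then there is a unique flow $\{\Omega_t\}_{t\ge0}$ starting from $\Omega_0$, and it is $C^\infty$ for $t>0$. As $t\to\infty$, $\partial\Omega_t$ converges to $\partial B_{\Ropt}$ in the Hausdorff distance, at an exponential rate.
\end{thm}

The argument in \cite{CY} starts from the results of \cite{Yu}. It shows that \eqref{cond} is preserved, keeps the curve away from $B_{\Ropt}$, and deduces a Lipschitz bound. It then passes to $C^{1,\alpha}$ by the De Giorgi--Nash--Moser theorem, and to $C^{2,\alpha}$ by Schauder theory.

We bound the curvature directly. Let $w(\xi)$ be the distance from $B_1$ to the supporting line of a convex domain with outer normal $\xi$. If two domains satisfy $\tilde w\le\lambda w$ for some $\lambda\ge1$, then
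\begin{equation}\label{key}
\lambda V-\tilde V\le\lambda-1\quad\text{wherever }\tilde w=\lambda w.
\end{equation}
No curvature appears on the right. So two convex flows separate at most exponentially, at a rate independent of their regularity. Comparing a flow with its own time shifts gives $0\le V\le Ce^{Ct}$, hence both convexity and a curvature bound. One fixed point argument then produces the solution on any finite time interval. The De Giorgi--Nash--Moser theorem is not needed, and no result of \cite{CY} or \cite{Yu} is assumed. Besides the maximum principle, we quote only linear Schauder theory and Schauder's fixed point theorem.

Several ideas are borrowed. The use of time shifts to get $V\ge0$, and of discs as barriers, comes from \cite{CY}. Dividing the speed by the support function minus a constant is Tso's device \cite{Tso}, and \eqref{key} is a two-solution version of it that never differentiates the velocity. Smoczyk \cite{Sm} played dilations against time shifts for the mean curvature flow. Comparing a potential with a dilated one is classical for Bernoulli's problem (see the survey \cite{FR}), and a related estimate for translations is used in \cite{CL}. What we add is that dilating about a point of $\partial B_1$ controls the curvature and the nonlocal term at once.

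Section 2 collects standard material. Section 3 proves \eqref{key} and the resulting stability estimate. Section 4 derives the curvature bound, and Section 5 completes the proof of Theorem \ref{main}.

\section{Preparatory results}
A \emph{flow} is a family of bounded domains $\Omega_t\supset\overline{B_1}$ whose boundaries are parametrised by $C^2$ embeddings $X(\cdot,t)$ of $\Sph$, such that $X,X_\theta,X_{\theta\theta},X_t$ are jointly continuous and $-X_t\cdot\nu=V$. In particular, $H$ and $V$ are continuous along a flow. We write $p=|u_\nu|$, which is positive by Hopf's lemma.

An \emph{oval} is a bounded $C^2$ domain $\Omega\supset\overline{B_1}$ with $H>0$. It is convex, and for each $\xi\in\Sph$ exactly one boundary point $x(\xi)$ has outer normal $\xi$. We regard $H$, $p$ and $V=H-p^2$ as functions of $\xi$, and set
$$w(\xi)=\max_{x\in\overline\Omega}x\cdot\xi-1>0.$$
Thus $1+w$ is the support function, and inclusion of ovals is equivalent to the ordering of their functions $w$. We use the standard formulas
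\begin{equation}\label{supp}
w''+w=\frac1H-1,\qquad w_t=-V.
\end{equation}
In the first, $w\in C^2$ is differentiated with respect to the angle. The second holds along a flow of ovals, because $\max_\theta X(\theta,t)\cdot\xi$ is attained at a single point.

The radially symmetric flows are described by an ODE:

\begin{prop}\label{discs}
For each $R_0>1$ there is a flow $\{B_{R(t)}\}_{t\ge0}$ with $R(0)=R_0$. The radius tends to $\Ropt$ monotonically and exponentially.
\end{prop}

\begin{proof}
The potential of $B_R$ is $1-\log|x|/\log R$, so the equation is
$$\frac{dR}{dt}=\frac{1-R(\log R)^2}{(R\log R)^2}.$$
The right-hand side is positive on $(1,\Ropt)$, negative on $(\Ropt,\infty)$, and has a simple zero at $\Ropt$.
\end{proof}

The rest of this section is needed only in Section 5. If $\partial\Omega$ is the polar graph $r=\rho(\theta)$, then
\begin{equation}\label{polar}
x\cdot\nu=\frac{\rho^2}{(\rho^2+\rho'^2)^{1/2}},\qquad
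H=\frac{\rho^2+2\rho'^2-\rho\rho''}{(\rho^2+\rho'^2)^{3/2}}.
\end{equation}
For such graphs the equation of motion is
\begin{equation}\label{eq}
\rho_t=a[\rho]\,\rho''+F[\rho],
\end{equation}
where
$$a[\rho]=\frac1{\rho^2+\rho'^2},\qquad
F[\rho]=\frac{(\rho^2+\rho'^2)^{1/2}}{\rho}\,p^2-\frac{\rho^2+2\rho'^2}{\rho(\rho^2+\rho'^2)}.$$

\begin{lem}\label{coef}
For $k\ge0$ and $0<\beta<1$, the maps $a$ and $F$ are smooth from $\{\rho\in C^{k+1,\beta}(\Sph):\rho>1\}$ to $C^{k,\beta}(\Sph)$.
\end{lem}

\begin{proof}
Only $p^2$ needs attention. As in \cite{Yu}, we pass to a fixed domain. In polar coordinates, $\Phi(r,\theta)=(1+(r-1)(\rho(\theta)-1),\theta)$ maps the annulus $\overline{B_2}\setminus B_1$ onto $\overline\Omega\setminus B_1$. The function $U=u\circ\Phi$ has fixed boundary values and solves
$$\dv(A\nabla U)=0,\qquad A=(\det D\Phi)(D\Phi^TD\Phi)^{-1}.$$
The positive definite matrix $A\in C^{k,\beta}$ depends smoothly on $\rho$. By Schauder theory \cite[Theorems 6.14, 6.19, 8.34]{GT}, $v\mapsto\dv(A\nabla v)$ is an isomorphism from the $C^{k+1,\beta}$ functions with zero boundary values onto $\{\dv g:g\in C^{k,\beta}\}$, with the quotient norm. Inversion of operators is smooth. Hence $U\in C^{k+1,\beta}$ depends smoothly on $\rho$, and so does $p^2=|(D\Phi^T)^{-1}\nabla U|^2$ on $\partial B_2$.
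\end{proof}

We quote the parabolic Schauder estimate in the form that needs H\"older continuity only in space. The following is \cite[Theorem 2.8 and Remark 2.9]{KP} for periodic data:

\begin{thm}\label{schauder}
Let $0<\beta<1$ and $q_0\in C^{2,\beta}(\Sph)$. Let $b,g$ be continuous on $\Sph\times[0,T]$, with $b\ge1/N$ and $\|b(\cdot,t)\|_{C^\beta},\|g(\cdot,t)\|_{C^\beta}\le N$. Then the problem $q_t=bq''+g$, $q(\cdot,0)=q_0$ has a unique solution that is bounded in $C^{2,\beta}(\Sph)$, and
$$\sup_t\|q(\cdot,t)\|_{C^{2,\beta}}\le C(N,T,\beta)\,(1+\|q_0\|_{C^{2,\beta}}).$$
\end{thm}

The equation then bounds $q_t$. By interpolation $q''$ is continuous, and hence so is $q_t$.

\section{Stability of convex flows}
In this section we compare two ovals, and a tilde marks the quantities of the second one. The whole proof rests on the following:

\begin{lem}\label{touch}
Let $\lambda\ge1$. If two ovals satisfy $\tilde w\le\lambda w$ on $\Sph$, with equality at $\xi$, then $\lambda V(\xi)-\tilde V(\xi)\le\lambda-1$.
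\end{lem}

\begin{proof}
The function $\lambda w-\tilde w$ attains its minimum $0$ at $\xi$. By \eqref{supp}, at that point $\lambda(1/H-1)\ge1/\tilde H-1$, that is,
$$\frac1H\ge\frac1\lambda\cdot\frac1{\tilde H}+\Big(1-\frac1\lambda\Big)\cdot1.$$
A harmonic mean is at most the corresponding arithmetic mean. Hence $H\le\tilde H/\lambda+1-1/\lambda$, or
\begin{equation}\label{curv}
\lambda H-\tilde H\le\lambda-1.
\end{equation}

Now let $S(x)=\xi+\lambda(x-\xi)$ be the dilation about the point $\xi\in\partial B_1$. Then $B_1\subset S(B_1)$. The support function of $S(\Omega)$ in the direction $\eta$ is
$$\lambda(1+w(\eta))-(\lambda-1)\,\xi\cdot\eta\ \ge\ 1+\lambda w(\eta)\ \ge\ 1+\tilde w(\eta),$$
with equalities at $\eta=\xi$. So $\tilde\Omega\subset S(\Omega)$, and the two boundaries touch at $\tilde x(\xi)=S(x(\xi))$.

Both $\tilde u$ and $u\circ S^{-1}$ are harmonic in $\tilde\Omega\setminus S(\overline{B_1})$. The first vanishes on $\partial\tilde\Omega$, the second equals $1$ on $S(\overline{B_1})$, and both take values in $[0,1]$. The maximum principle gives $\tilde u\le u\circ S^{-1}$. Both functions vanish at the touching point, so $\tilde p(\xi)\le p(\xi)/\lambda$. In particular $\tilde p^2-\lambda p^2\le0$ at $\xi$. Adding this to \eqref{curv} proves the lemma.
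\end{proof}

For flows this becomes an estimate of Gronwall type:

\begin{thm}\label{stab}
Consider two flows of ovals on $[0,T]$, with $w\ge\delta>0$. If $\epsilon\ge0$ and $\tilde w\le(1+\epsilon)w$ at time $0$, then
$$\tilde w\le(1+\epsilon e^{t/\delta})\,w\quad\text{on }\Sph\times[0,T].$$
In particular, $\tilde\Omega_0\subset\Omega_0$ implies $\tilde\Omega_t\subset\Omega_t$.
\end{thm}

\begin{proof}
Take $\epsilon_1>\epsilon$ and $k>1/\delta$, and set $\lambda(t)=1+\epsilon_1e^{kt}$. The function $z=\lambda w-\tilde w$ is positive at time $0$. At a first zero we would have $z_t\le0$. But there \eqref{supp} and Lemma \ref{touch} give
$$z_t=k(\lambda-1)w-(\lambda V-\tilde V)\ge(\lambda-1)(k\delta-1)>0.$$
So $z>0$, and we let $\epsilon_1\to\epsilon$ and $k\to1/\delta$. For the last assertion take $\epsilon=0$ and $\delta=\min w$.
\end{proof}

\section{Preservation of convexity and the curvature bound}
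From now on $\Omega_0$ is as in Theorem \ref{main}. By \eqref{cond} it is an oval, and we can fix $m$ such that
$$0<V<mw\quad\text{on }\partial\Omega_0.$$
Fix also radii $1<r_0<\Ropt<R_0$ with $B_{r_0}\subset\Omega_0\subset B_{R_0}$, and put $\delta=r_0-1$. Let $r(t)\ge r_0$ and $R(t)\le R_0$ be the radii of the flows in Proposition \ref{discs} that start from these discs.

\begin{prop}\label{apriori}
Every flow $\{\Omega_t\}_{0\le t\le T}$ starting from $\Omega_0$ consists of ovals and satisfies
\begin{equation}\label{bounds}
B_{r(t)}\subset\Omega_t\subset B_{R(t)},\qquad 0<H\le mR_0e^{t/\delta}+\delta^{-2}.
\end{equation}
\end{prop}

\begin{proof}
Assume first that every $\Omega_t$ is an oval. Theorem \ref{stab} gives the inclusions, so $\delta\le w\le R_0$.

Since $w_t=-V$ is continuous, the choice of $m$ gives, for all small $\tau>0$,
$$w(\cdot,\tau)\le w(\cdot,0)\le(1+m\tau)\,w(\cdot,\tau).$$
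Apply Theorem \ref{stab} to the flows $\{\Omega_t\}$ and $\{\Omega_{t+\tau}\}$, once in each order:
$$w(\cdot,t+\tau)\le w(\cdot,t)\le(1+m\tau e^{t/\delta})\,w(\cdot,t+\tau).$$
Subtract $w(\cdot,t+\tau)$, divide by $\tau$, and let $\tau\to0$. This yields
\begin{equation}\label{speed}
0\le V\le me^{t/\delta}w
\end{equation}
for $t<T$, and for $t=T$ by continuity.

The affine function $(1+w(\xi)-x\cdot\xi)/w(\xi)$ is nonnegative on $\overline{\Omega_t}$ and at least $1$ on $\overline{B_1}$, so it lies above $u$ in $\Omega_t$. It vanishes at $x(\xi)$, hence $p\le1/w\le1/\delta$. Since $H=V+p^2$, the bound on $H$ follows.

It remains to show that every $\Omega_t$ is an oval. Otherwise there is a first time $t_*>0$ at which $H$ vanishes somewhere. By \eqref{speed}, $V\ge0$ before $t_*$, and so also at $t_*$. Then $H\ge p^2>0$ at time $t_*$, a contradiction.
\end{proof}

\section{Long term existence and asymptotics}
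We now prove Theorem \ref{main}. The plan is to solve a truncated version of \eqref{eq}, and to see from Proposition \ref{apriori} that the truncation never acts.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Fix $T>0$. The boundary of an oval is a polar graph with $x\cdot\nu\ge1$. By \eqref{polar} and \eqref{bounds}, there is therefore a constant $M=M(\Omega_0,T)$ such that
\begin{equation}\label{C2}
\rho\ge1+\delta,\qquad\|\rho\|_{C^2}\le M
\end{equation}
along every flow that starts from $\Omega_0$ and is defined on a subinterval of $[0,T]$. Enlarging $M$, we may assume that \eqref{C2} holds for the function $\rho_0\in C^{2,\alpha}$ that describes $\Omega_0$. Let
$$K=\{\sigma\in C^{1,1}(\Sph):\ \sigma\ge1+\delta/2,\ \|\sigma\|_{C^{1,1}}\le M+1\},$$
where the $C^{1,1}$ norm extends the $C^2$ norm. This set is convex and compact in $C^{1,\alpha}$, so on it the $L^2$ and $C^{1,\alpha}$ topologies agree. Let $\Pi:L^2(\Sph)\to K$ be the nearest point projection. By Lemma \ref{coef}, $a\circ\Pi$ and $F\circ\Pi$ are bounded continuous maps from $L^2$ to $C^\alpha$. Also $a\circ\Pi$ has a positive lower bound.

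For $\sigma\in E=C([0,T];C^2(\Sph))$, let $\rho=\Gamma\sigma$ solve
$$\rho_t=a[\Pi\sigma]\,\rho''+F[\Pi\sigma],\qquad\rho(\cdot,0)=\rho_0.$$
By Theorem \ref{schauder}, $\sup_t\|\rho\|_{C^{2,\alpha}}$ and $\sup|\rho_t|$ are bounded independently of $\sigma$. So $\Gamma(E)$ is relatively compact in $E$. If $\sigma_j\to\sigma$ in $E$, every limit point of $\Gamma\sigma_j$ solves the problem for $\sigma$, so $\Gamma$ is continuous by uniqueness. Schauder's fixed point theorem \cite[Corollary 11.2]{GT} gives $\rho\in E$ with $\rho=\Gamma\rho$.

Let $s\le T$ be the largest time such that $\rho(\cdot,t)\in K$ for all $t\le s$. On $[0,s]$ we have $\Pi\rho=\rho$, so $\rho$ solves \eqref{eq} there, and \eqref{C2} holds at time $s$. If $s<T$, continuity in $C^2$ would keep $\rho$ in $K$ a little longer. Hence $s=T$, and we have a flow on $[0,T]$.

\emph{Uniqueness and asymptotics.} Two flows starting from $\Omega_0$ consist of ovals by Proposition \ref{apriori}, so they coincide by Theorem \ref{stab}. The flows just constructed therefore fit together into one flow on $[0,\infty)$. Its exponential convergence follows from the inclusions in \eqref{bounds} and Proposition \ref{discs}.

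\emph{Smoothness.} This is the usual bootstrap. Suppose that $\rho$ is continuous in $t>0$ with values in $C^{k,\beta}$, as it is for $k=2$ and $\beta=\alpha/2$. By Lemma \ref{coef}, $a[\rho]$ and $F[\rho]$ are continuous with values in $C^{k-1,\beta}$. Let $\zeta(t)$ be a cutoff vanishing near $t=0$. The difference quotients in $\theta$ of $\zeta\,\partial_\theta^{k-2}\rho$ solve linear equations whose data are uniformly bounded in $C^\beta$ on finite time intervals. By Theorem \ref{schauder}, $\rho$ is locally bounded in $C^{k+1,\beta}$, hence continuous in $C^{k+1,\beta/2}$. By induction, $\rho$ is continuous in $t>0$ with values in every $C^k$. Finally, if $\rho$ is of class $C^j$ in $t$ with values in every $C^k$, then by Lemma \ref{coef} so is the right-hand side of \eqref{eq}, and $\rho$ is of class $C^{j+1}$. Thus $\rho$ is $C^\infty$ for $t>0$.
\end{proof}

\end{document}
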